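# Exact shape and crossing constraints on pion distribution and fragmentation functions with massive gluons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The pion's parton distribution function (PDF) and its elementary fragmentation function (FF) are often computed from one cut diagram and linked by the Drell-Levy-Yan (DLY) relation. In the Curci-Ferrari model this has been done numerically, for a massless pion and with fitted amplitudes. We reduce both diagrams exactly to one positive integral representation, valid for any gluon propagator, any Bethe-Salpeter amplitude and any pion mass below the constituent mass $M$. It yields a necessary and sufficient condition for a function to be such a PDF. In particular, $f(x)/\sqrt{M^2-m_\pi^2(1-x)^2}$ never increases and $\langle x\rangle<1/2$. Assuming cut-plane analyticity, we show that the DLY relation fails once gluon emission makes the vertex complex, and we derive the sharp inequalities that replace it. At fixed transverse momentum, crossing becomes an identity whose only correction is fixed by the Collins analyzing power. We also obtain optimal bounds on the charge asymmetry and multiplicity of the resulting quark jets.

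## I. Introduction

Hard processes probe hadrons through two kinds of long-distance functions. A parton distribution function (PDF) gives the momentum of a quark inside a hadron, and a fragmentation function (FF) gives the momentum of a hadron produced by a quark. For the pion, both can be modeled by a diagram with one cut quark line. This was done in the Nambu–Jona-Lasinio (NJL) model [1] and with Dyson-Schwinger equations [2,3]. Other calculations obtain the FF by continuing a parametrized PDF to $x>1$ with the Drell-Levy-Yan (DLY) relation [4,5]. In either case the result is the input to a Field-Feynman cascade [6].

Bopsin et al. [7] applied this scheme to the Curci-Ferrari (CF) model [8], using the quark propagator and Bethe-Salpeter amplitude (BSA) of Ref. [9]. They found a PDF and FFs close to those of the Qin-Chang interaction. Their result is numerical, is limited to the chiral limit and depends on fits of Euclidean amplitudes. Nonzero pion mass and transverse-momentum dependence were left open.

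Crossing is a further difficulty. It has long been known that discontinuities in the timelike region can add a term to the DLY relation [10]. Ito et al. [1] stressed the obstruction caused by singularities at $x=1$, and a recent dispersive treatment [11] encodes the violation in a new factorized function. An approximate relation near $x=1$ was proposed in Ref. [12].

Our aim is to determine what the cut diagram implies for every solution of the gap and bound-state equations, at nonzero pion mass and without fits. The kinematics is that of covariant spectator models [13]. There it is known that a PDF tends to peak near $x=1-M_{\rm spectator}/M_{\rm hadron}$ [14], and a shift of the pion PDF toward $x<1/2$ has been seen in particular models [15]. To our knowledge, the characterization of the PDF, the crossing relations (20), (22) and (24), and the bounds on the jet are new. We do not solve the Bethe-Salpeter equation and report no numerical calculation.

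Section II defines the distributions and the jet equations. Section III states the assumptions and reduces the amplitude to two form factors. The results are derived in Sec. IV and summarized in Sec. V.

## II. Distributions and Fragmentation Functions

### A. Parton Distribution Function

Let $p$ be the pion momentum, $k$ that of the active quark and $l=k-p$ that of the cut line, with $l^2=M^2$. We use the Minkowski metric and a frame with $\boldsymbol p_T=0$, and write

$$x=\frac{k^+}{p^+},\qquad s=k^2,\qquad \xi=|x-1|,\qquad \epsilon=\operatorname{sgn}(x-1),\qquad r=\frac{m_\pi}{M}.$$

We assume $0\le r<1$, which includes the physical pion.

The cut line is an antiquark for $x<1$ and a quark for $x>1$. In both cases its spinors obey $\not l\,w_\lambda=Mw_\lambda$ and $\sum_\lambda w_\lambda\bar w_\lambda=\epsilon(\not l+M)$. After the two delta functions are integrated, the cut diagram is

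$$\Phi_\epsilon(\xi)=\frac{c}{\xi p^+}\int d^2k_T\sum_\lambda\bar\chi_\lambda\gamma^+\chi_\lambda,\qquad \chi_\lambda=S(k)\,\Gamma_\pi\,w_\lambda. \tag{1}$$

Here $S$ is the dressed propagator, $\Gamma_\pi$ is the BSA, and $c>0$ collects color and isospin factors. The PDF is

$$f(x)=\Phi_-(1-x),\qquad 0\le x<1, \tag{2}$$

and $\hat f$ denotes $f$ normalized to one.

This is the PDF of Ref. [7], with the mass in the numerator of the cut propagator equal to $M$, as a spin sum requires. As in that work, there is no gauge link. We assume that the integrals converge and that the distributions are normalizable.

### B. Elementary Fragmentation Functions

The elementary FF is

$$d(z)=\frac z6\,\Phi_+\!\left(\frac{1-z}{z}\right). \tag{3}$$

The operator definition [1,16] requires $\bar\chi$ in Eq. (1) to be the Dirac adjoint, so timelike amplitudes are complex conjugated. The DLY relation is the further claim that

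$$d(z)=\frac z6\,f(1/z), \tag{4}$$

where $f$ is the analytic continuation of Eq. (2).

### C. Quark-Jet Model

Let $\hat d$ be $d$ normalized to one. The full FFs are $D_q^\pi=\frac13(D_0+\tau_q\tau_\pi D_1)$, with $\tau_{u,d}=\pm1$ and $\tau_{\pi^\pm,\pi^0}=\pm1,0$. The jet equations of Refs. [1,7] read

$$D_I(z)=\hat d(z)+\kappa_I\int_z^1\frac{dy}{y}\,\hat d\!\left(1-\frac zy\right)D_I(y),\qquad \kappa_0=1,\quad \kappa_1=-\tfrac13.$$

Their well-known solution for the moments is

$$\int_0^1dz\,z^nD_I(z)=\frac{\langle z^n\rangle_{\hat d}}{1-\kappa_I\langle(1-z)^n\rangle_{\hat d}},\qquad n>0. \tag{5}$$

## III. Theoretical Framework

### A. Curci-Ferrari Model

In the CF model the rainbow-ladder kernel is built from the Euclidean gluon propagator $(\delta_{\mu\nu}-t_\mu t_\nu/t^2)/(t^2+m_g^2)$. It enters Eq. (1) only through $S$ and $\Gamma_\pi$. Their general Euclidean forms are

$$S=\frac{Z}{i\gamma\cdot k+\mathcal M},\qquad \Gamma_\pi=\gamma_5\left[iE+\gamma\cdot p\,F+\gamma\cdot q\;q\cdot p\,G+\sigma_{\mu\nu}q_\mu p_\nu H\right],$$

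with $q=k-p/2$ and $\sigma_{\mu\nu}=\frac i2[\gamma_\mu,\gamma_\nu]$. We leave $Z$, $\mathcal M$, $E$, $F$, $G$ and $H$ arbitrary. Our results therefore hold for every gluon mass and coupling, and also for the Qin-Chang interaction.

We pass to Minkowski space with $\gamma\cdot a\to i\!\not a$ and $a\cdot b\to-a\cdot b$. On the cut,

$$q^2=\tfrac12(s+M^2)-\tfrac14m_\pi^2,\qquad q\cdot p=\tfrac12(s-M^2)\equiv\Delta.$$

All six functions thus depend on $s$ alone. Note that $q\cdot p$ does not vanish when $m_\pi=0$, so the $q\cdot p$ dependence of the BSA, dropped for the CF model in Ref. [7], survives the chiral limit.

### B. Half-On-Shell Form Factors

The Dirac equation for $w$ gives

$$\not q\,w=(M+\tfrac12\!\not p)w,\qquad \tfrac12[\not q,\not p]\,w=(\Delta-\tfrac12m_\pi^2-M\!\not p)w.$$

Hence $\Gamma_\pi w=i\gamma_5(e+h\!\not p)w$, where

$$e=E-\Delta MG-(\Delta-\tfrac12m_\pi^2)H,\qquad h=F-\tfrac12\Delta G+MH.$$

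Next we use $\not k\,w=(M+\not p)w$ and $\not k\!\not p\,w=(2\Delta-M\!\not p)w$. They give $\chi=i\gamma_5(\alpha+\beta\!\not p)w$, with

$$\alpha(s)=\frac{Z\,[(\mathcal M-M)e-2\Delta h]}{\mathcal M^2-s},\qquad \beta(s)=\frac{Z\,[(\mathcal M+M)h-e]}{\mathcal M^2-s}. \tag{6}$$

The map $(e,h)\mapsto(\alpha,\beta)$ has determinant $Z^2/(\mathcal M^2-s)$. Any pair $\alpha,\beta$ therefore corresponds to some BSA.

The spin sum in Eq. (1) is

$$\epsilon\operatorname{Tr}\!\left[\gamma^+(\alpha+\beta\!\not p)(\not l+M)(\alpha^*+\beta^*\!\not p)\right]=4p^+T,$$

$$T=\xi|\alpha|^2+2\epsilon M\operatorname{Re}\alpha\beta^*+\epsilon(s-M^2-xm_\pi^2)|\beta|^2. \tag{7}$$

The mass-shell condition reads

$$s=M^2+xm_\pi^2+\frac{M^2+k_T^2}{x-1}. \tag{8}$$

Absorbing $\sqrt{4\pi c}$ into $\alpha$ and $\beta$, we obtain

$$\Phi_\epsilon=\int|ds|\,T=\int d^2k_T\,\frac{|\psi|^2+k_T^2|\beta|^2}{\pi\xi^2},\qquad \psi=(x-1)\alpha+M\beta. \tag{9}$$

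As a check, $\alpha=0$ and $\beta\propto1/(M^2-s)$ reproduce the NJL expressions, Eqs. (14) and (17) of Ref. [1].

Sections IV C and IV D use one more hypothesis:

> **(A)** The form factors are analytic in the $s$ plane cut along $[(M-m_\pi)^2,\infty)$ and real to the left of the cut. They have continuous boundary values for $s>(M+m_\pi)^2$. For large $|s|$, $\alpha=O(|s|^{-1/2-\delta})$ and $\beta=O(|s|^{-1-\delta})$ with some $\delta>0$. If $m_\pi=0$, they grow at most like a power of $1/|s-M^2|$ near $s=M^2$.

Källén-Lehmann and Nakanishi representations with the usual thresholds provide this domain of analyticity. It accommodates the quark-gluon cut, which begins at $(M+m_g)^2$, and the cut from $M^2$ due to the Landau-gauge projector. It excludes complex poles. We assume (A) and do not prove it for the CF model.

## IV. Results

### A. A Common Representation

Parametrize the virtuality by

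$$s(y)=M^2+m_\pi^2+\frac{M^2}{y}+m_\pi^2y,\qquad y=\epsilon\eta,\qquad 0<\eta<1/r.$$

By Eq. (8), as $k_T^2$ runs from $0$ to $\infty$, $\eta$ runs from $\bar\xi=\min\{\xi,1/(r^2\xi)\}$ to $0$. The measure is $|ds|=M^2(1-r^2\eta^2)\,d\eta/\eta^2$.

The coefficient of $|\beta|^2$ in Eq. (7) becomes $M^2(1/\eta+r^2\eta-r^2\xi)$. Comparing the coefficients of $|\alpha|^2$, $\operatorname{Re}\alpha\beta^*$ and $|\beta|^2$, one verifies

$$(1-r^2\eta^2)\,T=\frac{1-r^2\eta\xi}{\eta}\,|y\alpha+M\beta|^2+(\xi-\eta)\,|\alpha+r^2yM\beta|^2.$$

Define

$$P(y)=\frac{M(y\alpha+M\beta)}{y^2},\qquad Q(y)=\frac{M(\alpha+r^2yM\beta)}{y}.$$

This change of variables is invertible for $|y|<1/r$. Both diagrams now take the same form,

$$\boxed{\;\Phi_\epsilon(\xi)=\int_0^{\bar\xi}d\eta\left[(1-r^2\eta\xi)\,\eta\,|P(\epsilon\eta)|^2+(\xi-\eta)\,|Q(\epsilon\eta)|^2\right]\;} \tag{10}$$

The dynamics enters through two nonnegative weights that do not depend on $\xi$.

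For $\xi<1/r$, which covers the whole PDF, a single weight suffices. Let $W(\eta)=\sqrt{1-r^2\eta^2}$. Since $(t-\xi)/W(t)$ has $t$-derivative $(1-r^2t\xi)/W(t)^3$,

$$\xi-\eta=W(\eta)\int_\eta^\xi dt\,\frac{1-r^2t\xi}{W(t)^3}.$$

Inserting this in Eq. (10) and exchanging the integrals gives

$$\Phi_\epsilon(\xi)=\int_0^\xi d\eta\,(1-r^2\eta\xi)\,\rho_\epsilon(\eta), \tag{11}$$

$$\rho_\epsilon(\eta)=\eta|P(\epsilon\eta)|^2+\frac1{W(\eta)^3}\int_0^\eta dt\,W(t)\,|Q(\epsilon t)|^2\ \ge0. \tag{12}$$

To invert Eq. (11), set $R_j(\xi)=\int_0^\xi\eta^j\rho\,d\eta$ and drop the index $\epsilon$. Then

$$\Phi=R_0-r^2\xi R_1,\qquad \Phi'=W^2\rho-r^2R_1,\qquad \left(\frac{\xi R_0-R_1}{W}\right)'=\frac{\Phi}{W^3}.$$

The first two relations give $W^2(\Phi/W)'=W^3\rho+r^2(\xi R_0-R_1)/W$. With the third,

$$W^3\rho=W^2\left(\frac\Phi W\right)'-r^2\int_0^\xi d\eta\,\frac{\Phi}{W^3}. \tag{13}$$

### B. Shape of the Distribution Function

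*An absolutely continuous function $f$ with $f(1)=0$ is the PDF of some cut diagram if and only if the right-hand side of Eq. (13), with $\Phi(\xi)=f(1-\xi)$, is nonnegative almost everywhere on $(0,1)$.*

Necessity is Eq. (12). For sufficiency, define $\rho$ by Eq. (13) and choose $Q=0$ and $P=\sqrt{\rho/\eta}$. The difference between the resulting $\Phi_-$ and the given $\Phi$ vanishes at $\xi=0$ and solves Eq. (13) with $\rho=0$. This is a homogeneous linear Volterra problem, so the difference is zero. No stronger constraint can therefore be obtained without further information on the amplitudes.

Since $\Phi\ge0$, Eq. (13) implies

$$\boxed{\;\frac{d}{dx}\,\frac{f(x)}{\sqrt{M^2-m_\pi^2(1-x)^2}}\le0\;} \tag{14}$$

In the chiral limit the PDF is nonincreasing. For $r\le1/2$ it cannot rise by as much as 16% between any two points. Reference [7] describes its distributions as peaking at $x\gtrsim0.5$. This is possible for $xf(x)$, but not for $f(x)$ itself.

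We turn to the moments. By Eq. (11), $\hat f$ is an average over $\eta\in(0,1)$, with some probability measure, of the densities

$$g_\eta(x)=\frac{1-r^2\eta+r^2\eta x}{b\,(1-r^2\eta+\frac12r^2\eta b)},\qquad 0<x<b\equiv1-\eta.$$

Because $1-r^2\eta\ge b$, we have $\eta(1-r^2\eta)\ge\frac12r^2\eta b^2$, which says that $g_\eta(0)\ge1$. Hence $g_\eta\ge1$ on its support, and its cumulative distribution lies above that of the uniform density. It follows that

$$\hat f(0)\ge1,\qquad \langle x^n\rangle<\frac1{n+1}\quad(n>0). \tag{15}$$

These bounds are approached when the weight concentrates at $\eta\to0$.

The mean of $g_\eta$ is

$$b\left[\frac12+\frac{r^2\eta b/12}{1-r^2\eta+\frac12r^2\eta b}\right]\le\frac12-\frac{(6-r^2)\,\eta}{12},$$

so $1-2\langle x\rangle\ge(1-r^2/6)\langle\eta\rangle$. Markov's inequality also gives $\hat f(x)\ge\operatorname{Prob}(\eta<1-x)\ge1-\langle\eta\rangle/(1-x)$. For every $x$, therefore,

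$$1-2\langle x\rangle\ \ge\ \left(1-\frac{r^2}6\right)(1-x)\left[1-\hat f(x)\right]. \tag{16}$$

Any suppression of the PDF at large $x$ thus requires a definite share of the momentum to be carried by something other than the valence pair.

These constraints persist if further positive-norm cuts are added, such as an antiquark accompanied by Proca gluons. Consider spectator states of total momentum $\ell$ and mass $M_X\ge M$, and sum $\bar\chi\gamma^\mu\chi$ over their internal variables. By covariance the result is $J^\mu=Ap^\mu+B\ell^\mu$. By positivity, $n\cdot J\ge0$ for every future-directed null vector $n$.

Write $2p\cdot\ell=M_X^2/\eta+m_\pi^2\eta$, taking the smaller root $\eta$. As $n$ varies, $\xi=n\cdot\ell/n\cdot p$ sweeps the interval $[\eta,M_X^2/(m_\pi^2\eta)]$. Only $\eta\le\xi<1$ contributes to the PDF, and then this interval contains $[\eta,1/(r^2\eta)]$. The affine function $A+B\xi$ is nonnegative there, so it is a nonnegative combination of $1-r^2\eta\xi$ and $\xi-\eta$. The measure $d^2\ell_T/\xi=\pi\,d(2p\cdot\ell)$ does not depend on $\xi$. Equation (10) therefore holds for the PDF with new nonnegative weights, and Eqs. (14)–(16) follow as before.

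In particular, no such sum of cuts yields a PDF that vanishes at $x=0$ or is symmetric under $x\to1-x$. The pion PDF that is continued to $x>1$ in Ref. [5] has both properties. Such shapes must originate in something excluded here, such as a gauge link, cuts of indefinite sign or a noncovariant regulator.

### C. Crossing

We now assume (A). The function $s(y)$ maps the disk $|y|<1/r$, slit along $[0,1/r)$, into the cut $s$ plane. Thus $P$ and $Q$ are analytic on the slit disk, and $yP^2$ and $Q^2$ are $O(|y|^{2\delta-1})$ at the origin. The integral along the ray from $0$ to $X$,

$$f(1+X)=\int_0^Xdy\left[(1-r^2yX)\,yP(y)^2+(X-y)\,Q(y)^2\right], \tag{17}$$

is analytic on the same domain. It agrees with Eq. (10) for $-1<X<0$, so it is the continuation of the PDF.

Take $X=\xi+i0$ with $\xi=(1-z)/z<1/r$, that is, $z>m_\pi/(M+m_\pi)$. Equation (17) contains $P^2$ and $Q^2$ where the FF contains $|P|^2$ and $|Q|^2$. Subtracting,

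$$\frac6z\,d(z)-\operatorname{Re}f\!\left(\frac1z+i0\right)=2\int_0^\xi d\eta\left[(1-r^2\eta\xi)\,\eta\,(\operatorname{Im}P)^2+(\xi-\eta)(\operatorname{Im}Q)^2\right]. \tag{18}$$

This is the extra term of Refs. [10], made explicit for the cut diagram. It vanishes only if $\alpha$ and $\beta$ are real for all $s>s(\xi)$. One gluon cut extending to infinity thus spoils the DLY relation at every $z$ in this range, including those for which the integration starts below the gluon threshold.

The failure can be diagnosed from the PDF alone. If $\alpha$ and $\beta$ are real at large $s$, Schwarz reflection and (A) make them analytic at infinity, with $\alpha=O(1/s)$ and $\beta=O(1/s^2)$. Then $P$ and $Q$ are analytic at $y=0$, and so is $f$ at $x=1$. *A single logarithm or noninteger power of $1-x$ in the PDF therefore rules out the DLY relation for all $z>m_\pi/(M+m_\pi)$.*

**A lower bound on the FF.** The steps that led to Eq. (11) also give

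$$f(1+X)=\int_0^Xdy\,(1-r^2yX)\,\rho(y),\qquad \rho(y)=yP^2+\frac1{W^3}\int_0^ydt\,WQ^2. \tag{19}$$

Here $\rho(-\eta)=-\rho_-(\eta)$, so $\rho$ is fixed by the PDF through Eq. (13) and analytic continuation. Comparison with Eq. (12) shows that $|\rho(\eta+i0)|\le\rho_+(\eta)$. Consequently

$$\boxed{\;\frac6z\,d(z)\ \ge\ \int_0^\xi d\eta\,(1-r^2\eta\xi)\,|\rho(\eta+i0)|\ \ge\ \left|f\!\left(\frac1z+i0\right)\right|\;} \tag{20}$$

The first inequality is an equality whenever $Q=0$, however large the imaginary parts are. In the chiral limit $\rho(x-1)=f'(x)$, and

$$d(z)\ge\frac z6\int_1^{1/z}dx\,|f'(x+i0)|. \tag{21}$$

Equality holds for $\alpha=0$, for instance with a constant mass function and a purely pseudoscalar BSA. In that case $6d/z$ is the *length* of the curve that $f(x+i0)$ traces in the complex plane, whereas the DLY relation uses its *endpoint*.

**An upper bound on the PDF.** For $m_\pi=0$ there is also a relation that involves only physical values of $x$ and $z$. We use the following standard inequality [17], familiar from form-factor bounds [18]. If a function is bounded and analytic in a half-plane, the logarithm of its modulus does not exceed the Poisson integral of the logarithm of its boundary modulus.

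Put $y=-v^2$ with $\operatorname{Re}v>0$. By (A), $\rho\,v^N/(1+v)^{2N}$ is bounded for large enough $N$. The logarithm of the modulus of the extra factor equals its own Poisson integral, so the inequality holds for $\rho$ itself. On the boundary, $|\rho|\le\rho_+=\Phi_+'$. Evaluating at $v=\sqrt{1-x}$ gives

$$\boxed{\;-f'(x)\le\exp\left[\frac1\pi\int_0^\infty d\eta\,\sqrt{\frac{1-x}{\eta}}\;\frac{\ln\Phi_+'(\eta)}{1-x+\eta}\right]\;} \tag{22}$$

where $\Phi_+(\eta)=6(1+\eta)\,d\big(1/(1+\eta)\big)$.

Suppose that $\alpha=0$, that $\beta$ has no zeros in the cut plane or on its boundary, and that $1/\beta$ is bounded by powers at $s=M^2$ and $s=\infty$. The same argument then applies to $1/\rho$, and Eq. (22) is an equality. For this class the FF determines the PDF.

In general, Eq. (22) shows that $\Phi_+'(\eta)=O(\eta^a)$ as $\eta\to0$ implies $f'(x)=O((1-x)^a)$, because the Poisson integral of $\ln\eta$ is $\ln(1-x)$. In this sense the PDF falls off at its endpoint at least as fast as the FF.

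**Fixed transverse momentum.** Let $f(x,k_T)$ and $d(z,k_T)$ be the densities in $d^2k_T$ defined by Eqs. (2), (3) and (9). Continuing the former in $x$ at fixed $k_T$, with $\xi<1/r$, gives $(\psi^2+k_T^2\beta^2)/(\pi\xi^2)$.

For a quark with transverse polarization $\boldsymbol S_T$, the trace leading to Eq. (7) has a second term, with $\gamma^+$ replaced by $\gamma^+\!\not S_T\gamma_5$. Only

$$(\beta\alpha^*-\alpha\beta^*)\operatorname{Tr}[\gamma^+\!\not S_T\gamma_5\!\not p\!\not l\,]$$

survives in it, and its modulus is $8p^+|\operatorname{Im}\alpha\beta^*|\,|\boldsymbol S_T\times\boldsymbol k_T|$. Dividing by $4p^+T$ gives the magnitude of the Collins analyzing power,

$$a_C=\frac{2k_T\,|\operatorname{Im}\psi\beta^*|}{|\psi|^2+k_T^2|\beta|^2}. \tag{23}$$

Expressions of this form are known from models of polarized fragmentation [19]. Now

$$\left(|\psi|^2+k_T^2|\beta|^2\right)^2=\left|\psi^2+k_T^2\beta^2\right|^2+4k_T^2\left(\operatorname{Im}\psi\beta^*\right)^2,$$

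and therefore

$$\boxed{\;d(z,k_T)\,\sqrt{1-a_C^2}=\frac z6\left|f\!\left(\frac1z+i0,\,k_T\right)\right|\;} \tag{24}$$

This crossing relation holds for all form factors that satisfy (A). The Collins effect accounts exactly for the mismatch in modulus.

### D. A Solvable Vertex with a Gluon Threshold

To see how large the violation can be, take $m_\pi=0$, $\alpha=0$ and

$$\beta=\frac{g\,u^2}{M^2-s},\qquad u=\frac2{1+\sqrt{1-y_g/y}},\qquad y_g=\frac{M^2}{m_g(m_g+2M)}.$$

The vertex $u^2$ has a branch point at $s=(M+m_g)^2$ and falls like $1/s$. It satisfies (A) and saturates Eqs. (21) and (22). It is an illustration, not a solution of the CF equations.

Here $\rho=g^2u^4/y$ and $y=y_gu^2/[4(u-1)]$. Integration gives

$$f=g^2\left[\frac{u^4}4-\frac{u^3}3-\frac{u^2}2-u-\ln(1-u)\right]_{y=x-1},$$

which behaves as $8g^2(1-x)^2/y_g^2$ for $x\to1$. On the gluon cut $|u|^2=4y/y_g$, so $\Phi_+=8g^2\xi^2/y_g^2$ for $\xi\le y_g$.

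At $z=1-M^2/(M+m_g)^2$ we have $\xi=y_g$ and $u=2$. There

$$\frac6z\,d(z)=8g^2,\qquad f(1/z\pm i0)=\left(-\tfrac83\pm i\pi\right)g^2,$$

up to the sign convention for the side of the cut. The DLY prescription gives a complex FF with a negative real part, whatever the value of $m_g$.

A fit with real poles cannot stand in for such a cut. A BSA pole at Euclidean $q^2=-\Lambda^2$, as used in Ref. [7], lies at $s=2\Lambda^2-M^2$ in the chiral limit. It is on the integration path of the FF whenever $M^2/(1-z)<2\Lambda^2-M^2$. Since Eq. (9) is a sum of squares, a pole of $\alpha$ or $\beta$ there makes the unregulated FF infinite.

### E. Fragmentation and Jet Functions

Hypothesis (A) is not needed here. In Eq. (10), the condition $\eta<\bar\xi$ means $z_1<z<z_2$, with

$$z_1=\frac{r^2\eta}{1+r^2\eta},\qquad z_2=\frac1{1+\eta}.$$

Multiplying by $z/6$, we find for all $0<z<1$

$$d(z)=\frac16\int_0^{1/r}\!d\eta\;\theta(z-z_1)\,\theta(z_2-z)\Big[\eta(1+r^2\eta)|P|^2(z-z_1)+(1+\eta)|Q|^2(z_2-z)\Big]. \tag{25}$$

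The elementary FFs are therefore exactly the mixtures of these rising and falling triangles. In the chiral limit, $d(z)/z$ is nonincreasing.

It follows that every increasing convex function $\omega$ obeys

$$\langle\omega\rangle_{\hat d}\le\int_0^1dz\,2z\,\omega(z). \tag{26}$$

To prove this, let $z_*$ be a random variable with density $2z$, so that $\langle z_*\rangle=2/3$. A rising triangle is the distribution of $\lambda z_*+(1-\lambda)z_0$, where

$$\lambda=z_2-z_1<1,\qquad z_0=\frac{z_1}{z_1+1-z_2}.$$

Since $r<1$, we have $z_1\le1-z_2$ and hence $z_0\le1/2$. Convexity and Jensen's inequality give

$$\langle\omega\rangle\le\lambda\langle\omega(z_*)\rangle+(1-\lambda)\,\omega(\tfrac12)\le\langle\omega(z_*)\rangle.$$

The last step is strict if $\omega$ is strictly increasing. A falling triangle gives a smaller mean of $\omega$ than the rising one on the same interval. Averaging over Eq. (25) proves Eq. (26). The bound is approached by rising triangles with $\eta\to0$.

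With $\omega=z$ we get $\bar z\equiv\langle z\rangle_{\hat d}<2/3$. Equation (5) gives $\langle z\rangle_{D_0}=1$ and $\langle z\rangle_{D_1}=3\bar z/(4-\bar z)<3/5$. For a $u$-quark jet, therefore,

$$\langle z\rangle_{D_u^{\pi^+}}<\frac8{15},\qquad \langle z\rangle_{D_u^{\pi^-}}>\frac2{15},\qquad \frac{\langle z\rangle_{D_u^{\pi^+}}}{\langle z\rangle_{D_u^{\pi^-}}}<4. \tag{27}$$

As $n\to0$, Eq. (5) for $I=0$ behaves as $C/n$, with $1/C=\langle-\ln(1-z)\rangle_{\hat d}$. Since $D_0\ge0$, Karamata's Tauberian theorem [20] turns this into the known logarithmic growth of the multiplicity [6]. Equation (26) with $\omega=-\ln(1-z)$ gives $1/C<3/2$, so

$$\int_{z_{\min}}^1dz\,D_0(z)\sim C\ln\frac1{z_{\min}}\quad(z_{\min}\to0),\qquad C>\frac23. \tag{28}$$

The constants in Eqs. (27) and (28) are optimal over all cut diagrams.

Finally, the known sum rule $\langle z\rangle_{D_0}=1$ [1,6] corrects the moments of Ref. [7], which quotes $0.848$ for the CF model and $0.876$ for the Qin-Chang model. If the values of $\langle z\rangle_{D_1}$ quoted there are kept, $\langle z\rangle_{D_u^{\pi^+}}$ changes from $0.443$ and $0.453$ to $0.493$ and $0.494$. Nearly all of the reported difference between the two models comes from the deficit in the sum rule.

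## V. Conclusions

We reduced the cut diagrams for the pion PDF and FF to the single representation (10), for arbitrary amplitudes and any $m_\pi<M$. This extends the chiral-limit calculation of Ref. [7] to an exact description of all the distributions that the framework can produce, including their transverse-momentum dependence. It leads to the monotonicity law (14) and to optimal bounds on the moments and on the jet.

Under hypothesis (A), a gluon cut invalidates the DLY relation on which Refs. [2,3,5,7] rely. It is replaced by the sharp bounds (20) and (22) and by the identity (24).

These statements concern cut diagrams without a gauge link and are not theorems about full QCD. They also do not select the CF curve among the allowed ones. That requires solving the CF equations with one quark on shell for the two functions $\alpha(s)$ and $\beta(s)$. Once these are known, Eqs. (5), (9) and (23) give the PDF, the FFs and the Collins analyzing power at the physical pion mass.
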